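# Bayesian data clustering at the critical dimension $d\sim\sqrt N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian clustering of $N$ points in $d$ dimensions into Gaussian clusters with unknown means and covariances. The replica symmetric (RS) free energy of this problem was derived by Mozeika and Coolen for fixed $d$. We give a rigorous theory for $d=O(\sqrt N)$. At every temperature, and for every prior on partitions into macroscopic clusters, the free energy reduces to that of a finite-dimensional Gaussian fit coupled to $K$-means on pure noise in dimension $d(d+1)/2$. The RS formula is exact when $d^2/N\to0$ and wrong when $d^2/N$ has a positive limit. Above a finite value of $d^2/N$ the inferred partition is asymptotically independent of the true one. For two equal clusters the free energy is then given by a Parisi-type formula. For two Gaussians at large separation $\Delta$, recovery is lost abruptly at $d\simeq\sqrt{2N}\log\Delta/e_{\rm SK}$, where $e_{\rm SK}\approx0.763$ is the Sherrington–Kirkpatrick ground state constant.

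## 1. Introduction

Bayesian inference can be viewed as the statistical mechanics of a disordered system. In model-based clustering the states are the partitions of a sample, and the maximum a posteriori (MAP) partition is the ground state. Mozeika and Coolen [1] computed the free energy of this system by the replica method, for fixed $d$ and $N\to\infty$. They observed that the resulting procedure selects the wrong number of clusters in large dimension, and left growing $d$ open.

For fixed $d$, related rigorous limits go back to Pollard [2], and MAP partitions were studied by Rajkowski [3]. For growing $d$ there are precise results when the covariance is known [4] or is shared by the clusters [5]. When $d\to\infty$ at fixed $N$, the posterior can collapse onto trivial partitions [6]. With a free covariance in each cluster, however, the number of parameters is already extensive at $d\sim\sqrt N$. To our knowledge the free energy has not been analysed on this scale.

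Several ideas that we use come from other problems. Replacing non-linear features by Gaussian ones inside a free energy is developed in [7], and in [8] for quadratic features under an operator norm constraint. A Gaussian bulk is combined with a low-dimensional non-Gaussian part in [9, 10], and in recent work on the Hopfield model [11, 12]. The Hopfield model with Gaussian patterns is solved in [11, 13, 14]. In clustering the energy is non-convex and there is no operator norm constraint. Moreover, the non-Gaussian directions depend on the partition and need not carry any signal.

In this paper we isolate these directions for all partitions simultaneously and obtain the free energy (Theorem 1). We then locate the breakdown of the RS formula (Theorem 2), establish a phase in which the true labels are lost (Theorem 3), and find the sharp threshold for two well separated clusters (Theorem 4). No replica limit is used.

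## 2. Model of the data and Bayesian inference of partitions

The true labels $\nu_1,\dots,\nu_N\in[L]$ are fixed. Label $\nu$ occurs $N_\nu$ times, with $N_\nu/N\to a_\nu>0$. The points $x_i\in\mathbb R^d$ are independent. The first $r$ coordinates $s_i$ of $x_i$ have density $q_{\nu_i}$, and the others are independent standard Gaussians. The $q_\nu$ are bounded, have sub-Gaussian tails and, like $r$, do not depend on $N$.

We let $q=\sum_\nu a_\nu q_\nu$ have mean zero and identity covariance. This is no restriction, since an invertible affine map shifts the energy below by a constant. In particular, all Gaussian mixtures with a common covariance and fixed Mahalanobis distances between the centres are included.

A partition is a vector $C=(c_1,\dots,c_N)\in[K]^N$, with $K$ fixed. We write $i\in\mu$ if $c_i=\mu$. Cluster $\mu$ has size $M_\mu$ and empirical covariance $\hat\Sigma_\mu$. The energy used in [1] for Gaussian clusters is
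$$
\hat F_N(C)=\frac12\sum_{\mu=1}^K\frac{M_\mu}{N}\log\big[(2\pi e)^d\det\hat\Sigma_\mu\big].\tag{1}
$$
It equals $-\infty$ if a cluster has at most $d$ points. We therefore fix $\eta>0$ and consider *admissible* partitions, those with all $M_\mu\ge\eta N$. Appendix D shows that the exact marginal likelihood under a conjugate prior gives (1), up to $o(1)$ and a deterministic function of the cluster sizes.

Let $\pi=\pi_N$ be any non-negative weights on admissible partitions, not all zero. For a function $U$ of the partition put
$$
\mathcal L[U]=\frac1{\beta N}\log\sum_C\pi(C)e^{\beta U(C)},
$$
and for $\beta=\infty$ put $\mathcal L[U]=\max_{\pi(C)>0}U(C)/N$. This functional is monotone and convex. The free energy is $f_N(\beta)=-\mathcal L[-N\hat F_N]$. By a MAP partition we mean a minimiser of (1) on the support of $\pi$. Throughout,
$$
p=d(d+1)/2,\qquad p/N\to\alpha\in[0,\infty),
$$
and "whp" means with probability tending to one.

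## 3. Statistical mechanics at the critical dimension

### 3.1. Identities and uniform bounds

For $\theta=(m,\Lambda)$ let $\ell_\theta(x)=\log[\mathcal N(x|m,\Lambda^{-1})/\mathcal N(x|0,I)]$. The energy (1) is a negative maximised log-likelihood, and $N^{-1}\sum_i|x_i|^2-d\to0$ in probability. Hence
$$
f_N(\beta)=\frac d2\log2\pi e-\mathcal L[H]+o(1),\qquad H(C)=\sum_\mu\max_\theta\sum_{i\in\mu}\ell_\theta(x_i).\tag{2}
$$
Here $N\hat F_N+H$ does not depend on $C$.

For matrices we write $A\cdot B=\frac12\mathrm{Tr}\,A^TB$ and $|A|^2=A\cdot A$, and $\|A\|$ is the operator norm. Put $\tilde x=(1,x)$. For symmetric $A<I$ define
$$
\ell_A(x)=A\cdot(\tilde x\tilde x^T-I)+\tfrac12\mathrm{Tr}\,[A+\log(I-A)].\tag{3}
$$
Writing $\tilde x^T(I-A)\tilde x=t+(x-m)^T\Lambda(x-m)$ gives $\ell_A=\ell_\theta+\frac12(1-t+\log t)$. Thus $\ell_A\le\ell_\theta$, with equality for $t=1$, and we may maximise over $A$ in (2). The maximiser for cluster $\mu$ is
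$$
A_\mu=I-(I+B_\mu)^{-1},\qquad B_\mu=\frac1{M_\mu}\sum_{i\in\mu}(\tilde x_i\tilde x_i^T-I),
$$
and $H=\frac12\sum_\mu M_\mu\mathrm{Tr}[B_\mu-\log(I+B_\mu)]$.

**Lemma 1.** *There is a constant $\kappa$, depending only on $r$ and the sub-Gaussian bounds, such that*
$$
\mathbb E\exp\big(|A\cdot(\tilde x_i\tilde x_i^T-I)|/\kappa\big)\le2\quad\text{for }|A|=1.\tag{4}
$$
*There are constants $b\ge1$ and $b'$ such that whp $I+B_\mu\ge I/b$ and $|B_\mu|\le b'$ for all admissible $C$ and all $\mu$. Here $b$ does not depend on $\alpha$, and $b'$ depends only on $\kappa$, $\eta$ and an upper bound for $\alpha$.*

The proof is in Appendix A. Put $c_0=(1+\sqrt2\,b')^{-1}$ and fix $\rho\ge bb'$. Then whp every $A_\mu$ lies in
$$
\mathcal S=\{A:\ |A|\le\rho,\ \ c_0I\le I-A\le bI\}.
$$
We write $\mathcal S_k$ for the same set in dimension $1+r+k$. By (3) and (4), the variables $\ell_A(x_i)$ with $A\in\mathcal S$ are uniformly sub-exponential. Taylor's formula around the maximiser gives, for every $A$ with $I-A\ge c_0I$,
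$$
\sum_{i\in\mu}\ell_{A_\mu}(x_i)\le\sum_{i\in\mu}\ell_A(x_i)+\frac{M_\mu}{2c_0^2}|A-A_\mu|^2.\tag{5}
$$

### 3.2. Free energy for large $N$

Write $x_i=(w_i,g_i)$, where $w_i$ consists of the first $r+k$ coordinates. Let $\Theta_k$ be the set of $K$-tuples of Gaussian parameters on $\mathbb R^{r+k}$ with $|m_\mu|\le k$ and $I/k\le\Lambda_\mu\le kI$. Let $\xi_1,\dots,\xi_N$ be independent standard Gaussian vectors in $\mathbb R^p$, independent of the data. Define
$$
G(C)=\sum_\mu\frac{\big|\sum_{i\in\mu}\xi_i\big|^2}{2M_\mu},\qquad
\Phi_N(\theta)=\mathbb E\,\mathcal L\Big[\sum_i\ell_{\theta_{c_i}}(w_i)+G\Big].\tag{6}
$$
Up to a term independent of $C$, the function $-2G$ is the $K$-means cost of the $\xi_i$. We put $\Phi_N(0)=\mathbb E\mathcal L[G]$. For $S\in\mathcal S_k^K$ we define $\Phi_N(S)$ as in (6), using (3).

**Theorem 1.** *Let $d\to\infty$ and $\beta\in(0,\infty]$. For every $\varepsilon>0$ and every sufficiently large fixed $k$, whp*
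$$
\Big|f_N(\beta)-\frac d2\log2\pi e+\sup_{\theta\in\Theta_k}\Phi_N(\theta)\Big|\le\varepsilon.\tag{7}
$$

The proof has two ingredients. The first confines the large eigenvalues of all the $A_\mu$ to one almost invariant subspace.

**Lemma 2.** *Given $\epsilon>0$, there are an integer $k$, independent of $d$, and a deterministic family of $e^{O(d)}$ subspaces with the following properties. Each contains the first $1+r$ coordinate axes and has dimension at most $1+r+k$. For any symmetric $A_1,\dots,A_K$ with $|A_\mu|\le\rho$, the projection $\Pi$ onto one of the subspaces satisfies*
$$
|\Pi^\perp A_\mu\Pi|\le\epsilon,\qquad\|\Pi^\perp A_\mu\Pi^\perp\|\le\epsilon\qquad\text{for all }\mu.
$$

*Proof.* Let $V_0$ be spanned by the first $1+r$ axes and the eigenvectors of the $A_\mu$ with eigenvalue of modulus above $\epsilon/2$. Its dimension is at most $1+r+8K\rho^2/\epsilon^2$. Put $V_{j+1}=V_j+\sum_\mu A_\mu V_j$, with projections $\Pi_j$.

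For all $j$ we have $\|\Pi_j^\perp A_\mu\Pi_j^\perp\|\le\epsilon/2$. Since $\Pi_j^\perp A_\mu\Pi_j=(\Pi_{j+1}-\Pi_j)A_\mu\Pi_j$, we also have $\sum_j\sum_\mu|\Pi_j^\perp A_\mu\Pi_j|^2\le K\rho^2$. Some $j\le4K\rho^2/\epsilon^2$ therefore has $|\Pi_j^\perp A_\mu\Pi_j|\le\epsilon/2$ for all $\mu$, and $\dim V_j\le(K+1)^j\dim V_0$.

Finally, replace $\Pi_j$ by a nearby element of an $\epsilon/(8\rho)$-net, in operator norm, of the projections onto subspaces of this type. Such a net has $e^{O(d)}$ elements. ∎

The second ingredient treats the remaining block. Put $u_i=g_ig_i^T-I$, and let $\mathcal R(\epsilon,\rho)$ be the set of symmetric matrices of the same size with $\|R\|\le\epsilon$ and $|R|\le\rho$. For $\epsilon\le1/2$ and $R\in\mathcal R(\epsilon,\rho)$, expanding the logarithm in (3) gives
$$
\big|\ell_{S\oplus R}(x_i)-\ell_S(w_i)-R\cdot u_i+\tfrac12|R|^2\big|\le\epsilon\rho^2.\tag{8}
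$$
Define
$$
J_\mu(C)=\max_{R\in\mathcal R(\epsilon,\rho)}\sum_{i\in\mu}\big(R\cdot u_i-\tfrac12|R|^2\big).
$$

**Lemma 3.** *Let $d\to\infty$. Fix $k$, $\beta<\infty$, $\epsilon\le1/(32\beta)$ and $\rho>(1+\sqrt\alpha+\sqrt{\alpha/\beta})/\sqrt\eta$. Let $h(C)=\sum_ih_{ic_i}$, where each $h_{i\mu}$ is a function of $w_i$ with sub-exponential norm at most $\kappa'$. For $N\ge N_0$, with probability at least $1-e^{-\gamma N}$,*
$$
\Big|\mathcal L\Big[h+\sum_\mu J_\mu\Big]-\mathbb E\mathcal L[h+G]\Big|\le C_1\epsilon.
$$
*Here $C_1$ depends only on $\beta$ and $\rho$. The constants $N_0$ and $\gamma>0$ depend on $h$ only through $\kappa'$.*

The proof is in Appendix B.

*Proof of Theorem 1.* Let $\beta<\infty$. We choose $\rho$ large enough for Lemma 3, then $\epsilon$ small, and then $k$.

For the lower bound, take a maximiser $\theta$ of $\Phi_N$ on $\Theta_k$ and matrices $S_\mu$ with $\ell_{S_\mu}=\ell_{\theta_\mu}$. Inserting the trial matrices $S_\mu\oplus R$ in (2) and using (8) gives
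$$
H(C)\ge\sum_i\ell_{\theta_{c_i}}(w_i)+\sum_\mu J_\mu(C)-N\epsilon\rho^2.
$$
By Lemma 3, whp $\mathcal L[H]\ge\sup_{\Theta_k}\Phi_N-(C_1+\rho^2)\epsilon$.

For the upper bound, work on the event of Lemma 1. Given $C$, apply Lemma 2 to its maximisers $A_\mu$ to obtain a subspace $V$. Let $R_\mu$ be the compression of $A_\mu$ to $V^\perp$. The compression to $V$ obeys the bounds that define $\mathcal S$. Approximate it within $\epsilon$ by an element $S_\mu$ of a fixed finite net of such matrices. Then $|A_\mu-S_\mu\oplus R_\mu|^2\le3\epsilon^2$, so (5) and (8) give
$$
H(C)\le\max_{V,S}\Big\{\sum_i\ell_{S_{c_i}}(w_i^V)+\sum_\mu J_\mu^V(C)\Big\}+N\Big(\epsilon\rho^2+\frac{3\epsilon^2}{2c_0^2}\Big).
$$
The superscript means that the noise coordinates have been rotated into a basis adapted to $V$. For fixed $V$ this does not change the law of the data.

There are $e^{O(d)}=e^{o(N)}$ pairs $(V,S)$. We can therefore move the maximum outside $\mathcal L$ at cost $o(1)$, and apply Lemma 3 to all pairs by a union bound. For small $\epsilon$ this gives, whp,
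$$
\mathcal L[H]\le\sup_{S\in\mathcal S_k^K}\Phi_N(S)+\varepsilon/2.\tag{9}
$$
Each $S\in\mathcal S_k$ has $\ell_S\le\ell_\theta$ for some $\theta$ with $c_0I\le\Lambda\le bI$ and $|m|\le b/c_0$. Enlarging $k$ proves (7).

For $\beta=\infty$, take $\pi$ to be the uniform probability on its support. Then $\mathcal L$ at finite $\beta$ differs from its limit by at most $\beta^{-1}\log K$, so (7) and (9) persist. ∎

## 4. Replica symmetric and glassy regimes

### 4.1. Range of validity of the RS theory

As in [1], take $\pi(C)=\prod_i\pi(c_i|\nu_i)$, with fixed positive probabilities $\pi(\mu|\nu)$, and restrict it to admissible partitions. Up to the normalisation of the prior, the RS free energy of [1] is
$$
f_{\rm RS}=\frac d2\log2\pi e-\sup_\theta\psi(\theta),\qquad
\psi(\theta)=\frac1\beta\sum_\nu a_\nu\,\mathbb E_\nu\log\sum_\mu\pi(\mu|\nu)e^{\beta\ell_{\theta_\mu}(x)}.
$$
Here $\mathbb E_\nu$ averages over a point with label $\nu$, and the $\theta_\mu$ range over all Gaussians on $\mathbb R^d$. The self-consistent equations of [1] are the stationarity conditions of $\psi$. Bounding a maximum by a sum and using Gibbs' inequality gives
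$$
\psi(\theta)\le\sum_\nu a_\nu\mathbb E_\nu\max_\mu\ell_{\theta_\mu}(x)\le\log K+D\big(q\,\|\,\mathcal N(0,I)\big).\tag{10}
$$
Hence $\sup\psi$, which increases with $d$, has a finite limit.

**Theorem 2.** *Let $\beta\in(0,\infty]$ and $\varepsilon>0$. For all sufficiently small $\eta$ the following hold whp.*

1. *If $\alpha=0$, with $d$ fixed or $d\to\infty$, then $|f_N(\beta)-f_{\rm RS}|\le\varepsilon$.*
2. *If $\alpha>0$, then $f_N(\beta)\le f_{\rm RS}-K\alpha/2+\varepsilon$.*

*Proof.* Both free energies are within $O(1/\beta)$ of their zero temperature values, so let $\beta<\infty$. Choose $\theta$ of fixed dimension such that $\psi(\theta)\ge\sup\psi-\varepsilon/4$ for all large $N$.

Prescribe the labels of $K\lceil\eta N\rceil$ points so as to ensure admissibility, and sum freely over the other labels. The sum factorises. For small $\eta$ we obtain $\mathcal L[\sum_i\ell_{\theta_{c_i}}]\ge\sup\psi-\varepsilon/2$, both whp and in expectation. This gives the lower bound on $\mathcal L[H]$ needed in part 1. Since $\mathbb EG(C)=Kp/2$ for every $C$, Jensen's inequality and Theorem 1 give part 2.

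For the upper bound in part 1, use (5) to replace each $A_\mu$ by an element of an $\epsilon$-net of $\mathcal S$. The net has $e^{O(d^2)}=e^{o(N)}$ elements. For each $K$-tuple from the net, drop the admissibility constraint. The log-partition function is then a sum of independent, uniformly sub-exponential variables, with mean at most $\beta N(\sup\psi+o(1))$. Bernstein's inequality and a union bound finish the proof. ∎

### 4.2. Theory for large $\alpha$

At large $\alpha$ the term $G$ makes the system respond only weakly to the fields in (6). For $y\in\mathbb R^N$ put $\|y\|_4=(N^{-1}\sum_iy_i^4)^{1/4}$.

**Lemma 4.** *Let $\pi$ be invariant under permutations of the points, let $\alpha\ge1$, and put $\chi=K\sqrt{2/\alpha}$. If the deterministic vectors $y_1,\dots,y_K\in\mathbb R^N$ each have zero sum, then*
$$
\mathbb E\mathcal L\Big[\sum_\mu\sum_{i\in\mu}y_{\mu i}+G\Big]\le\Phi_N(0)+(\chi+o(1))\sum_\mu\|y_\mu\|_4^2+o(1),
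$$
*uniformly in these vectors and in $\beta\in(0,\infty]$.*

The proof is in Appendix C. Let $N_{\nu\mu}$ be the number of points with true label $\nu$ in cluster $\mu$, and put
$$
\alpha_0=\max\{1,\ 2(80K\kappa^2b^2/\eta)^2\}.
$$

**Theorem 3.** *Let $\pi$ be permutation invariant, $\alpha>\alpha_0$ and $\beta\in(0,\infty]$. Then, in probability,*
$$
f_N(\beta)=\frac d2\log2\pi e-\Phi_N(0)+o(1).
$$
*For a Gibbs sample, or for any MAP partition when $\beta=\infty$, we have $(N_{\nu\mu}-a_\nu M_\mu)/N\to0$ in probability for all $\nu,\mu$.*

*Proof.* If $I-S\le bI$, then (3) gives
$$
\ell_S(w)\le S\cdot(\tilde w\tilde w^T-I)-\frac{|S|^2}{2b^2}.
$$
Put $z_{\mu i}=S_\mu\cdot(\tilde w_i\tilde w_i^T-I)$. By the normalisation of $q$, its average $\bar z_\mu$ over $i$ tends to zero in $L^1$, uniformly on $\mathcal S_k$. By (4), $\mathbb E\|z_\mu\|_4^2\le5\kappa^2|S_\mu|^2$.

Fix $\nu$, $\mu_0$, a sign and $\delta>0$. Put $v_i=\pm(\mathbf 1[\nu_i=\nu]-N_\nu/N)$, and let $\mathcal A$ be the set of partitions with $\sum_{i\in\mu_0}v_i\ge\delta N$. Let $\Phi_N^{\mathcal A}$ denote $\Phi_N$ for the weights $\pi\mathbf 1_{\mathcal A}$.

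For $t\ge0$, we bound $\Phi_N^{\mathcal A}$ from above by adding $t(\sum_{i\in\mu_0}v_i-\delta N)$ to the argument of $\mathcal L$ and removing the restriction to $\mathcal A$. Condition on the $w_i$ and apply Lemma 4 to $y_\mu=z_\mu-\bar z_\mu+t\,\mathbf 1[\mu=\mu_0]\,v$. Since $\sum_\mu\|y_\mu\|_4^2\le8\sum_\mu\|z_\mu\|_4^2+2t^2$, we obtain
$$
\Phi_N^{\mathcal A}(S)\le\Phi_N(0)+\Big(40\kappa^2\chi-\frac\eta{2b^2}\Big)\sum_\mu|S_\mu|^2+2\chi t^2-t\delta+o(1).\tag{11}
$$
The bracket is negative when $\alpha>\alpha_0$.

The same computation with $t=0$ and no restriction gives $\Phi_N(S)\le\Phi_N(0)+o(1)$. Together with (9) and the lower bound in Theorem 1, this proves the first claim.

With $t=\delta/(4\chi)$, the right side of (11) is at most $\Phi_N(0)-\delta^2/(8\chi)+o(1)$. Now apply (9) to the weights $\pi\mathbf 1_{\mathcal A}$. Whp, $\mathcal A$ has exponentially small Gibbs mass if $\beta<\infty$, and contains no MAP partition if $\beta=\infty$. ∎

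## 5. Application to two clusters

In this section $K=2$, $N$ is even, and $\pi$ is the uniform probability on partitions with $M_1=M_2$.

### 5.1. Free energy of the glassy phase

In terms of spins $\sigma_i=\pm1$ and the matrix $W_{ij}=\xi_i^T\xi_j/N$,
$$
G=\frac1{2N}\Big|\sum_i\xi_i\Big|^2+\frac12\sigma^TW\sigma.
$$
The first term contributes $\alpha/2$ to $\Phi_N(0)$. The second is the Hopfield Hamiltonian.

The constraint $\sum_i\sigma_i=0$ does not affect its limiting free energy. Indeed, the law of the $\xi_i$ is invariant under sign changes, so an unconstrained Gibbs sample is uniform on the cube after averaging over the disorder. Whp it lies within $N^{2/3}$ flips of a balanced configuration. These flips change energy and entropy by $o(N)$.

We can therefore apply the main theorem of [13], in its specialisation to Gaussian patterns. It states that $N^{-1}\mathbb E\log(2^{-N}\sum_\sigma e^{\beta\sigma^TW\sigma/2})$ converges to
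$$
\mathcal P(\alpha,\beta)=\inf_Q\Big\{\sup_h\Big[\lambda(h)+\frac12\int_0^1Qh\Big]+\frac12\int_0^1\mathsf R\Big(1-t-\int_0^1(Q(s)-t)_+\,ds\Big)dt\Big\}.
$$
The ingredients are as follows.

- $Q:(0,1)\to[0,1]$ is non-decreasing.
- $h\ge0$ is a non-decreasing step function, equal to $h_j$ on $(\zeta_j,\zeta_{j+1})$, where $0=\zeta_0<\dots<\zeta_m=1$. We put $h_{-1}=0$.
- $\lambda(h)=F_{-1}(0)-h_{m-1}/2$. Here $F_{m-1}=\log\cosh$ and $F_{j-1}(x)=\zeta_j^{-1}\log\mathbb E\exp[\zeta_jF_j(x+z\sqrt{h_j-h_{j-1}})]$, with $z$ standard Gaussian. For $j=0$ this is read as a plain expectation.
- $\mathsf R(x)=\alpha\beta/(1-\beta x)$ if $\beta x(1+\sqrt\alpha)\le1$, and $\mathsf R(x)=\beta(1+\sqrt\alpha)^2-1/x$ otherwise. This is the edge-extended $R$-transform of the limiting spectrum of $\beta W$.

For $\alpha>\alpha_0$ and $\beta<\infty$, Theorem 3 thus gives
$$
f_N(\beta)-\frac d2\log2\pi e\ \longrightarrow\ -\frac\alpha2-\frac1\beta\mathcal P(\alpha,\beta)\tag{12}
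$$
in probability. This is the only place where [13] is used.

We also need the ground state at large $\alpha$. Let $Y$ be a GOE matrix with limiting spectrum $[-2,2]$, and let $e_{\rm SK}=\lim_N\mathbb E\max_\sigma\sigma^TY\sigma/(2N)$ [15]. Both $Y$ and $(W-\alpha I)/\sqrt\alpha$ are orthogonally invariant, so they can be coupled to have the same eigenvectors. By the semicircle and Marchenko–Pastur laws, and convergence of the spectral edges, their ordered eigenvalues become uniformly close as $N\to\infty$ and then $\alpha\to\infty$. Hence, for $\beta=\infty$,
$$
\lim_{\alpha\to\infty}\limsup_{N\to\infty}\Big|\frac{\Phi_N(0)-\alpha}{\sqrt\alpha}-e_{\rm SK}\Big|=0.\tag{13}
$$

### 5.2. Recovery of the true partition

Consider the main example of [1], with $N/2$ points from each of $\mathcal N(m_1,I)$ and $\mathcal N(m_2,I)$, and fixed $\Delta=|m_1-m_2|$. The *purity* of a partition is the fraction of correctly labelled points, maximised over the exchange of the two labels.

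**Theorem 4.** *For $\delta,\varepsilon\in(0,1/2)$ there is $\Delta_0$ such that the following hold for $\Delta\ge\Delta_0$, as $N,d\to\infty$.*

1. *If $e_{\rm SK}\sqrt\alpha\le(1-\delta)\log\Delta$, then whp the MAP partition has purity at least $1-\varepsilon$.*
2. *If $e_{\rm SK}\sqrt\alpha\ge(1+\delta)\log\Delta$, then its purity tends to $1/2$ in probability.*

*Proof.* Take $\beta=\infty$ and $\eta=1/2$. After normalisation $r=1$ and $s_i=(\pm\Delta/2+z_i)/\sqrt{1+\Delta^2/4}$, with $z_i$ standard Gaussian. Thus $\kappa$ does not depend on $\Delta$. Each component has divergence $D_\Delta=\frac12\log(1+\Delta^2/4)$ from $\mathcal N(0,1)$. By convexity, the divergence of $q$ is at most $D_\Delta$. Call a partition *mixed* if its purity is at most $1-\varepsilon$.

*The true partition $C^*$.* Apply Theorem 1 with a point mass at $C^*$, and insert the true parameters. This gives
$$
H(C^*)/N\ge\alpha+D_\Delta-o(1).\tag{14}
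$$

*Unmixed partitions.* There are at most $2e^{N\mathsf h}$ of these, where $\mathsf h$ is the binary entropy of $\varepsilon$. Each $G(C)$ has the Gamma law with shape $p$. The expected maximum of $n$ such variables is at most $p+\sqrt{2p\log n}+\log n$ [16]. Theorem 1 and (10) give
$$
\max_{\rm unmixed}H/N\le\alpha+D_\Delta+\sqrt{2\alpha\mathsf h}+2\log2+o(1).\tag{15}
$$

*Mixed partitions.* These have all $N_{\nu\mu}\ge\varepsilon N/2$. For a unit vector $u$, the variable $u^T\tilde x$ is Gaussian within each true cluster, and has second moment at least one in one of them. In that cluster $\mathrm{Prob}(|u^T\tilde x|\le t)\le C_2t$, with an absolute constant $C_2$.

The slab argument of Appendix A, applied to each true cluster, now gives $I+B_\mu\ge I/b$ on mixed partitions, with $b$ depending only on $\varepsilon$. The proof of (9) uses this bound only on the support of the weights. So (9) and (11) apply to mixed partitions with a threshold $\alpha_0(\varepsilon)$ that does not depend on $\Delta$. For $\alpha>\alpha_0(\varepsilon)$ they give
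$$
\max_{\rm mixed}H/N\le\Phi_N(0)+o(1).\tag{16}
$$
They also show that mixed partitions with purity bounded away from $1/2$ fall short of $\Phi_N(0)$ by a positive constant. For $\alpha$ in a bounded range we have instead $H/N\le(bb')^2/2$ on mixed partitions, again uniformly in $\Delta$.

For part 1, this last bound, (13) and (16) give $\max_{\rm mixed}H/N\le\alpha+(1-\delta^2)\log\Delta+C(\varepsilon,\delta)$ whp. For large $\Delta$ this is below (14), so the MAP partition is unmixed.

For part 2, choose $\varepsilon$ so small that $\sqrt{2\mathsf h}\le\delta e_{\rm SK}/4$. For $\Delta\ge2$, the right side of (15) is then at most $\alpha+(1-\delta/4)e_{\rm SK}\sqrt\alpha+2$. For large $\Delta$ this is below $\Phi_N(0)$, by (13). Since $\max H/N\ge\Phi_N(0)-o(1)$ by Theorem 1, the MAP partition is mixed. By the statement after (16), its purity tends to $1/2$. ∎

## 6. Discussion

The RS theory of [1] describes the fit of finitely many directions in the data, and it remains exact while $d=o(\sqrt N)$. At $d\sim\sqrt N$ the sampling noise in the covariance entries acts as an extensive set of Hopfield patterns. It lowers the energy (1) by at least $\alpha/2$ per cluster, which for large $K$ outweighs the penalty $\log K$ used in [1] to select the number of clusters. At large $\alpha$ this noise alone determines the partition. Separating the clusters helps only logarithmically: the threshold in Theorem 4 is $d\simeq\sqrt{2N}\log\Delta/e_{\rm SK}$.

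The results have limits. Theorem 1 holds for all $\alpha$ and $K$, but we have given a limiting variational formula only at $\alpha=0$ and in (12). Evaluating (6) in general is a Gaussian vector spin glass problem, to which the methods of [17] may apply. The threshold of Theorem 4 is sharp when $N\to\infty$ is followed by $\Delta\to\infty$. Non-Gaussian noise, clusters of size $o(N)$ and dimensions $d\gg\sqrt N$ are not treated.

## Appendix A. Uniform bounds

For a standard Gaussian vector $g$ and symmetric $R$ with $\|R\|\le1/2$,
$$
\mathbb E\,e^{R\cdot(gg^T-I)}=e^{-\frac12\mathrm{Tr}[R+\log(I-R)]}\le e^{|R|^2}.\tag{A.1}
$$
Split $A\cdot(\tilde x\tilde x^T-I)$ into blocks according to $(1,s)$ and the noise coordinates. The first block is $O(1+|s|^2)$. The cross block is a sum of $r+1$ products of sub-Gaussian variables. The noise block obeys (A.1). This proves (4).

By (4), for fixed $A$ with $|A|=1$, the sum $\sum_i|A\cdot(\tilde x_i\tilde x_i^T-I)|$ exceeds $t$ with probability at most $2^Ne^{-t/\kappa}$. This sum is a seminorm in $A$. Its supremum on the unit sphere is therefore at most twice its maximum on a $1/2$-net, which has at most $5^{(d+1)(d+2)/2}$ elements. Whp the supremum is $O(N)$, which gives $|B_\mu|\le b'$.

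For a unit vector $u$, the variable $u^T\tilde x_i$ has the law of a linear form in $(1,s_i,z)$ with unit coefficient vector, where $z$ is standard Gaussian. No such form has an atom at zero. Compactness of the sphere in $\mathbb R^{r+2}$ gives $t\in(0,1]$ such that $\mathrm{Prob}(|u^T\tilde x_i|\le t)\le\eta/4$ for all $u$, $i$ and $d$.

The slabs $\{|u^T\tilde x|\le t\}$ have VC dimension $O(d)=o(N)$. By the uniform law of large numbers [16], whp each contains at most $\eta N/2$ points. At least half of every admissible cluster lies outside the slab, so $u^T(I+B_\mu)u\ge t^2/2$. We take $b=2/t^2$.

## Appendix B. Disorder average

Here we prove Lemma 3. The symmetric matrices of size $d'=d-r-k$ form a Euclidean space of dimension $p'=d'(d'+1)/2$. Let $\gamma_M$ be the centred Gaussian measure on it with covariance $(\beta M)^{-1}$ times the identity. Define
$$
\tilde J_\mu^{\epsilon,\rho}=\frac1\beta\log\int_{\mathcal R(\epsilon,\rho)}e^{\beta R\cdot\sum_{i\in\mu}u_i}\,\gamma_{M_\mu}(dR),\qquad
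\Psi_{\epsilon,\rho}(u)=\mathcal L\Big[h+\sum_\mu\tilde J_\mu^{\epsilon,\rho}\Big].
$$
We normalise $\pi$ to be a probability.

**Step 1: from maxima to integrals.** Let $R^*$ attain $J_\mu$. On the convex set $\mathcal R(\epsilon,\rho)$ the quadratic objective is at most $J_\mu-\frac12M_\mu|R-R^*|^2$. Integrating gives $\tilde J_\mu^{\epsilon,\rho}\le J_\mu$.

Under $\gamma_{M_\mu}$ we have whp $\|R\|\to0$ and $|R|^2\le\alpha/(\beta\eta)+o(1)$. Hence $\mathcal R(\epsilon,\rho)$ has mass at least $1/2$ for large $N$. Integrating over $R^*+\mathcal R(\epsilon,\rho)$, and using the symmetry of this set about $R^*$, gives $J_\mu\le\tilde J_\mu^{2\epsilon,2\rho}+\beta^{-1}\log2$. It therefore suffices to prove the lemma for $\Psi=\Psi_{\epsilon,\rho}$ with $\beta\epsilon\le1/16$.

**Step 2: concentration.** We have
$$
e^{\beta N\Psi}=\int\exp\Big[\beta\sum_i(h_{ic_i}+R_{c_i}\cdot u_i)\Big]\,d\Gamma
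$$
for a deterministic measure $\Gamma$ on $(C,R_1,\dots,R_K)$. Deleting the $i$th term changes the logarithm by at most
$$
\beta\max_\mu|h_{i\mu}|+\Big|\log\int e^{\beta R\cdot u_i}\,\omega(dR)\Big|,
$$
where $\omega$ is a probability on $\mathcal R(\epsilon,\rho)$ that is independent of $x_i$. By (A.1) and Jensen's inequality, the exponential of the last term has conditional mean at most $2e^{\beta^2\rho^2}$. The martingale differences of $\beta N\Psi$ are thus uniformly conditionally sub-exponential. Bernstein's inequality gives $\mathrm{Prob}(|\Psi-\mathbb E\Psi|>t)\le2e^{-c(t)N}$ with $c(t)>0$.

**Step 3: Gaussian replacement.** Let $\xi$ be a standard Gaussian element of the matrix space, and let $u=gg^T-I$. Let $\omega$ be any probability on $\mathcal R(\epsilon,\rho)$, with $\epsilon\le1/16$. We claim that
$$
\Big|\mathbb E\log\!\int\! e^{R\cdot u}d\omega-\mathbb E\log\!\int\! e^{R\cdot\xi}d\omega\Big|\le\epsilon\rho\,e^{32\rho^2}.\tag{B.1}
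$$
Put $u_t=\sqrt t\,u+\sqrt{1-t}\,\xi$. Let $\langle\cdot\rangle_t$ average over independent samples $R,R'$ from $\omega$ tilted by $e^{R\cdot u_t}$. Gaussian integration by parts gives $\mathbb E[(R\cdot u)F(g)]=\frac12\mathbb E[(Rg)^T\nabla F]$, and $\nabla_g(R\cdot u)=Rg$. Combining this with integration by parts in $\xi$, we find
$$
\frac d{dt}\mathbb E\log\!\int\! e^{R\cdot u_t}d\omega=\frac12\mathbb E\big\langle T(R,R)-T(R,R')\big\rangle_t,\qquad T(R,R')=\tfrac12\big(g^TRR'g-\mathrm{Tr}\,RR'\big).
$$
For fixed $R,R'$ we have $\mathbb ET^2\le|RR'|^2\le\epsilon^2\rho^2$. By Jensen's inequality the tilted density is at most $e^{(R-\bar R)\cdot u_t}$, where $\bar R=\int R\,d\omega$. By (A.1) its fourth moment is at most $e^{64\rho^2}$. Hölder's inequality proves (B.1).

Apply (B.1) to $\beta R$, replacing one $u_i$ at a time and conditioning on all the other variables. This gives
$$
|\mathbb E\Psi(u)-\mathbb E\Psi(\xi)|\le\beta\epsilon\rho\,e^{32\beta^2\rho^2}.
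$$

**Step 4: removal of the constraint.** If the integrals in $\Psi(\xi)$ are taken over all matrices, it becomes $\mathcal L[h+G']$, where $G'$ is $G$ with $p'$ in place of $p$. The ratio of the two partition functions is the unconstrained Gibbs probability that all $R_\mu\in\mathcal R(\epsilon,\rho)$.

Given $C$, the variable $R_\mu$ equals $M_\mu^{-1}\sum_{i\in\mu}\xi_i$ plus a sample from $\gamma_{M_\mu}$. The matrix $\Xi$ with rows $\xi_i$ satisfies $\|\Xi\|\le(1+\sqrt\alpha+o(1))\sqrt N$ whp. By the choice of $\rho$, it follows that $|R_\mu|\le\rho$ whp.

The unconstrained model is invariant under a simultaneous rotation of all $\xi_i$ and $R_\mu$ in $\mathbb R^{p'}$. After averaging over the disorder, $R_\mu/|R_\mu|$ is therefore uniform on the sphere. Its operator norm is $O(d^{-1/2})$ whp.

The ratio of partition functions thus tends to one in probability, uniformly in $h$. Both $\Psi(\xi)$ and $\mathcal L[h+G']$ are bounded in modulus by $N^{-1}(\sum_i\max_\mu|h_{i\mu}|+K\|\Xi\|^2)+o(1)$, which is bounded in $L^2$. So their expectations differ by $o(1)$.

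**Step 5: from $p'$ to $p$.** Let $\langle\cdot\rangle$ be the Gibbs average for $h+G$. By convexity, and by symmetry among the $p$ coordinates,
$$
0\le\mathbb E\mathcal L[h+G]-\mathbb E\mathcal L[h+G']\le\frac{\mathbb E\langle G-G'\rangle}N=\frac{p-p'}p\,\frac{\mathbb E\langle G\rangle}N=O(1/d).
$$
Steps 1–5 prove Lemma 3.

## Appendix C. Response to a field

Here we prove Lemma 4. Let $\sum_iy_i=0$ and $\|y\|_4=1$, and put $Y_\mu=\sum_{i\in\mu}y_i$. By convexity of $\mathcal L$, it suffices to prove
$$
\mathbb E\mathcal L[G+tY_\mu]\le\Phi_N(0)+\sqrt{2N/p}\;t^2+O(N^{-1/2}),\tag{C.1}
$$
and to apply this with $ty=Ky_\mu$ for each $\mu$.

We plant $y$ in the noise, too weakly to be detected reliably. Let $\lambda^2=N/(8p)$, and put $\xi_i'=\xi_i+\sqrt{\lambda/N}\,y_iv$ with an independent $v\sim\mathcal N(0,I_p)$. Then
$$
\mathbb E_vG(C;\xi')\ge G(C;\xi)+\frac{\lambda p}{2N^2}Y_\mu^2\ge G(C;\xi)+tY_\mu-N\sqrt{2N/p}\;t^2.
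$$
By Jensen's inequality, it remains to show that $\mathbb E\mathcal L[G(\cdot\,;\xi')]=\Phi_N(0)+O(N^{-1/2})$.

Since $\pi$ is permutation invariant, we may permute $y$ uniformly at random. Let $\Upsilon$ be the density of the resulting law of $\xi'$ with respect to that of $\xi$. A Gaussian integral, standard for spiked Wishart models [18], gives
$$
\mathbb E\Upsilon^2=\mathbb E_\tau\big(1-\lambda^2X^2/N^2\big)^{-p/2}\le\mathbb E_\tau e^{X^2/(8N)},\qquad X=\sum_iy_iy_{\tau(i)}.
$$
Here $\tau$ is a uniform permutation, and we used $|X|\le N$ and $\lambda^2\le1/2$.

We bound the last expectation by Chatterjee's exchangeable pair argument [19]. Exchange the values of $\tau$ at two independent uniform positions $i,j$, and call the new sum $X'$. Then $X-X'=(y_i-y_j)(y_{\tau(i)}-y_{\tau(j)})$. Hence $\mathbb E[X-X'|\tau]=2X/N$ and, by Cauchy–Schwarz, $\mathbb E[(X-X')^2|\tau]\le\mathbb E(y_i-y_j)^4\le8$.

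The function $\varphi(s)=\mathbb Ee^{sX}$ therefore obeys
$$
|\varphi'(s)|=\frac N4\big|\mathbb E(X-X')(e^{sX}-e^{sX'})\big|\le2N|s|\,\varphi(s),
$$
so $\varphi(s)\le e^{Ns^2}$. With $z$ standard Gaussian, this gives $\mathbb E\Upsilon^2\le\mathbb E\varphi(z/(2\sqrt N))\le\sqrt2$.

Finally, $|\nabla_\xi G|^2=2G\le K\|\Xi\|^2$. The Gaussian Poincaré inequality gives $\mathrm{Var}\,\mathcal L[G]=O(1/N)$, uniformly in $\beta$. Therefore
$$
\big|\mathbb E\,\Upsilon\,(\mathcal L[G]-\Phi_N(0))\big|=O(N^{-1/2}),
$$
which proves (C.1).

## Appendix D. Conjugate prior

Give each cluster a normal–inverse-Wishart prior with $n_0=O(d)$ degrees of freedom, scale matrix $\Omega$ with $\|\Omega\|=O(d)$, bounded mean $m_0$ and bounded mean precision factor $\kappa_0$. Up to a function of $M$, the negative log marginal likelihood of a cluster with size $M$, mean $\bar x$ and covariance $\hat\Sigma$ is
$$
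\frac{n_0+M}2\log\det\Big(\hat\Sigma+\frac EM\Big),\qquad E=\Omega+\frac{\kappa_0M}{\kappa_0+M}(\bar x-m_0)(\bar x-m_0)^T.
$$
By Lemma 1, whp $|\bar x|$, $|\hat\Sigma-I|$ and $|\hat\Sigma^{-1}-I|$ are bounded uniformly over admissible partitions. Since $|E|=O(d^{3/2})=o(N)$,
$$
\log\det(\hat\Sigma+E/M)=\log\det\hat\Sigma+\mathrm{Tr}\,\Omega/M+o(1).
$$
Also $n_0\log\det\hat\Sigma=O(d^{3/2})=o(N)$. The exact energy density thus differs from (1) by a deterministic function of the sizes and a uniform $o(1)$. That function is constant when the sizes are prescribed, as in Section 5. At finite $\beta$ it can always be absorbed into the weights $\pi$ of Theorems 1 and 3.
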